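\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\wA}{\widetilde A}
\newcommand{\Ami}{A_{\min}}
\newcommand{\Ama}{A_{\max}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fM}{\mathfrak M}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sing}{\operatorname{sing}}
\newcommand{\eps}{\varepsilon}

\title{$M$-functions and the spectrum of closed realisations of Schr\"odinger operators on unbounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

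\begin{document}
\maketitle

\begin{abstract}
We study how much of the spectrum of a non-selfadjoint elliptic boundary problem can be missed by its $M$-function. For every closed realisation of $-\Delta+q$ on a domain in $\R^n$, $n\ge2$, with $q$ bounded and complex, the $M$-function formed from the full Cauchy data has the same holomorphic continuations as the cut-off resolvent. Let $\kappa$ be the upper limit of $|\im q|\log\delta$ as the distance $\delta$ to the boundary tends to infinity. We show that every spectral point lies within $8\kappa/(3\pi)$ of a singularity of the $M$-function, so that the spectrum equals the singular set when $\kappa=0$. Examples show that the condition $\kappa=0$ is sharp for all $n\ge2$, and that the constant $8/(3\pi)$ is optimal for all $n\ge3$.
\end{abstract}

\section{Introduction}

The description of the closed realisations of an elliptic operator by boundary conditions goes back to Vishik \cite{V52} and Grubb \cite{G68}. A second line of work attaches to a boundary condition a holomorphic operator family, the Weyl or $M$-function; see Derkach and Malamud \cite{DM91} for symmetric operators and Malamud and Mogilevskii \cite{MM02} for adjoint pairs. The two were joined by Brown, Grubb and Wood \cite{BGW09}, who defined an $M$-function $M_{\wA}$ for every closed extension $\wA$ of an adjoint pair, relative to an invertible reference operator $A_\beta$. Their theorem decides from boundary operators whether $\lambda$ belongs to $\sigma(\wA)$, provided that $\lambda\notin\sigma(A_\beta)$. They also found systems of mixed order, with a coupling that vanishes on an open set, for which $M_{\wA}$ is holomorphic at points of the essential spectrum. The theory has since been carried over to nonsmooth domains \cite{AGW14} and to more general boundary maps \cite{B23}.

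On an unbounded domain the excluded set $\sigma(A_\beta)$ contains the essential spectrum shared by the usual realisations, and much less is known there. Isolated eigenvalues are related to poles of the $M$-function in \cite{BMNW08}, and Jordan chains on bounded domains are treated by Behrndt and ter Elst \cite{BE21}. Brown, Hinchcliffe, Marletta, Naboko and Wood \cite{BHMNW09} proved that holomorphy of the $M$-function passes to the resolvent bordered by certain finite-dimensional projections, and that in general these projections cannot be dropped; see also \cite{BMNW14}. The closest result to ours is that of Behrndt and Rohleder \cite{BR16,BR15}: for a \emph{real} bounded potential on an exterior domain, the Dirichlet-to-Neumann map is singular exactly on the spectrum. Their proof rests on Stone's formula, which is not available for complex potentials.

In this paper we remove the restriction $\lambda\notin\sigma(A_\beta)$ for all closed realisations of $A=-\Delta+q$, with $q$ bounded and complex, on an open set $\Omega\subset\R^n$, $n\ge2$. No smoothness of the boundary and no growth condition on the resolvent is assumed. Put
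\begin{equation}\label{kappa}
\delta(x)=\operatorname{dist}(x,\R^n\setminus\Omega),\qquad
\kappa(q)=\lim_{r\to\infty}\ \operatorname*{ess\,sup}_{\delta(x)>r}\ |\im q(x)|\log\delta(x),
\end{equation}
with $\kappa(q)=0$ if $\delta$ is bounded. Our main result, Theorem \ref{main}, is that
\[
\operatorname{dist}(\lambda,\sing\fM)\le\frac{8}{3\pi}\,\kappa(q)\qquad\text{for all }\lambda\in\sigma(\wA),
\]
where $\sing\fM\subset\sigma(\wA)$ is the singular set of the $M$-function formed from the full Cauchy data. For boundary conditions of Neumann type, this is also the singular set of $M_{\wA}$. Thus the whole spectrum is detected when $\im q=o(1/\log\delta)$, and for every bounded $q$ when $\Omega$ has finite inradius. Theorem \ref{example} shows that $o$ cannot be replaced by $O$, and that for $n\ge3$ equality can occur in the estimate. For $n=2$ we only know that the best constant lies between $2/\pi$ and $8/(3\pi)$.

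The constant is the product of two factors. The factor $2/\pi$ comes from harmonic measure in a thin strip, used in the manner of the proofs of Levinson's $\log\log$ theorem (see Domar \cite{D58}, and Lyubich and Matsaev \cite{LM62} for its role in spectral theory). The factor $4/3$ is Meshkov's exponent in quantitative unique continuation \cite{M92}. It enters because the Cauchy problem is ill-posed, so that holomorphy of boundary data does not pass directly to the solution. We overcome this by applying the Carleman estimate of Bourgain and Kenig \cite{BK05} to Taylor coefficients in $\lambda$, much as one proves Hartogs' theorem on separate analyticity. The examples combine a variant of Meshkov's construction with potentials having only positive frequencies, as in Gasymov \cite{Ga80}.

\medskip\noindent
{\bf Plan of the paper.} Section 2 recalls the abstract theory and relates $M_{\wA}$ to the full $M$-function. In Section 3 we show that the latter has the same holomorphic continuations as the cut-off resolvent, and deduce the main theorem, first off the real axis and then on it. Section 4 contains the examples.

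\section{Closed extensions and $M$-functions}

\subsection{The parametrization of closed extensions}

Let $\Ami$ and $\Ami'$ be closed, densely defined operators in a Hilbert space $H$, with $\Ami\subset\Ama=(\Ami')^*$, and put $\Ama'=\Ami^*$. The actions of $\Ama$ and $\Ama'$ are written $A$ and $A'$, and their domains carry the graph norms. Fix $A_\beta$ with $\Ami\subset A_\beta\subset\Ama$ and $0\in\varrho(A_\beta)$. Let $Z=\ker\Ama$, $Z'=\ker\Ama'$, and
\[
u_\zeta=\pr_\zeta u=u-A_\beta^{-1}Au\in Z,\qquad v_{\zeta'}=\pr_{\zeta'}v=v-(A_\beta^*)^{-1}A'v\in Z'.
\]
The orthogonal projection of $f$ onto a closed subspace $X$ is denoted $f_X$.

We use the following facts from \cite{G68}, see also \cite[Section 2.1]{BGW09}. For $u\in D(\Ama)$ and $v\in D(\Ama')$,
\begin{equation}\label{green}
\omega(u,v):=(Au,v)-(u,A'v)=((Au)_{Z'},v_{\zeta'})-(u_\zeta,(A'v)_Z).
\end{equation}
The closed operators $\wA$ between $\Ami$ and $\Ama$ correspond bijectively to the closed, densely defined operators $T:V\to W$ between closed subspaces $V\subset Z$ and $W\subset Z'$, by
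\begin{equation}\label{param}
D(\wA)=\{u\in D(\Ama)\mid u_\zeta\in D(T),\ (Au)_W=Tu_\zeta\},\qquad D(T)=\pr_\zeta D(\wA).
\end{equation}
In the same way $\wA^*$ corresponds to $T^*:W\to V$.

For $\lambda\in\varrho(\wA)$ put $\cR(\lambda)=(\wA-\lambda)^{-1}$ and $S(\lambda)=I-\cR(\lambda)(\Ama-\lambda)$. The $M$-function of \cite[Section 2.3]{BGW09} is
\[
M_{\wA}(\lambda)=\pr_\zeta S(\lambda)A_\beta^{-1}|_W:W\to V.
\]
It is shown there that a point $\lambda\in\varrho(A_\beta)$ lies in $\varrho(\wA)$ exactly when $T+G^\lambda_{V,W}:D(T)\to W$ is bijective, where $G^\lambda_{V,W}z=-\lambda(\Ama(A_\beta-\lambda)^{-1}z)_W$. The inverse is then $-M_{\wA}(\lambda)$.

\subsection{The full $M$-function}

The family $M_{\wA}$ records only the boundary data that belong to $V$ and $W$; for $\wA=A_\beta$ these spaces are $\{0\}$. A statement about all closed extensions must therefore use all the data.

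\begin{definition}
For $\lambda\in\varrho(\wA)$, the \emph{full $M$-function} is the bounded sesquilinear form on $D(\Ama)\times D(\Ama')$ given by
\begin{equation}\label{full}
\fM(\lambda)[u,v]=\omega(S(\lambda)u,v)=(\cR(\lambda)(A-\lambda)u,(A'-\bar\lambda)v)-(u,(A'-\bar\lambda)v).
\end{equation}
\end{definition}

It vanishes when $u\in D(\Ami)$ or $v\in D(\Ami')$, so it depends only on the Cauchy data of $u$ and $v$. Up to a constant term, it is the Weyl function, in the sense of \cite{MM02}, of a boundary triplet with reference operator $\wA$. For $\wA=A_\beta$ one has $\fM(\lambda)[z,z']=-(G^\lambda_{Z,Z'}z,z')$ on $Z\times Z'$. In general, \eqref{green} gives
\begin{equation}\label{corner}
(M_{\wA}(\lambda)f,g)=-\fM(\lambda)[A_\beta^{-1}f,(A_\beta^*)^{-1}g],\qquad f\in W,\ g\in V.
\end{equation}
There is the following partial converse.

\begin{lemma}\label{neumann}
Let $J$ and $J'$ be bounded operators from a Hilbert space $\mathcal D$ into $D(\Ama)$ and $D(\Ama')$, with ranges in $D(\wA)+D(A_\beta)$ and $D(\wA^*)+D(A_\beta^*)$ respectively. Then there are bounded operators $B:\mathcal D\to W$ and $B':\mathcal D\to V$ such that
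\[
\fM(\lambda)[J\psi,J'\varphi]+(M_{\wA}(\lambda)B\psi,B'\varphi)
\]
is a bounded form on $\mathcal D$ independent of $\lambda$.
\end{lemma}

\begin{proof}
Let $u=J\psi$ and $v=J'\varphi$. Then $u_\zeta\in D(T)$ and $v_{\zeta'}\in D(T^*)$. Put $B\psi=(Au)_W-Tu_\zeta$ and $B'\varphi=(A'v)_V-T^*v_{\zeta'}$. These operators are bounded by the closed graph theorem. By \eqref{param},
\[
u-A_\beta^{-1}B\psi\in D(\wA),\qquad v_0:=v-(A_\beta^*)^{-1}B'\varphi\in D(\wA^*).
\]
Hence $S(\lambda)u=S(\lambda)A_\beta^{-1}B\psi$. Since $S(\lambda)u-u\in D(\wA)$, we also have $\omega(S(\lambda)u,v_0)=\omega(u,v_0)$. By \eqref{corner}, the form in the statement equals $\omega(u,v_0)$.
\end{proof}

\section{Schr\"odinger operators on unbounded domains}

\subsection{Preliminaries}

Let $n\ge2$ and let $\Omega\ne\R^n$ be a nonempty open subset of $\R^n$. Our only geometric assumption is the following:
\begin{quote}
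There are $r_0,R_0>0$ such that every point of $\R^n\setminus\Omega$ lies within distance $R_0$ of the set $\mathcal E=\{x\mid B(x,r_0)\cap\Omega=\emptyset\}$.
\end{quote}
It holds whenever $\partial\Omega$ is compact and $\overline\Omega\neq\R^n$, and for half-spaces, layers and uniformly Lipschitz domains.

Let $q\in L_\infty(\Omega)$, $A=-\Delta+q$ and $A'=-\Delta+\bar q$. In $H=L_2(\Omega)$ the minimal operators have domain $H^2_0(\Omega)$, and the maximal operators have domain $\{u\in H\mid\Delta u\in H\}$. The reference operator is the variational Dirichlet realisation $A_\gamma$. It becomes invertible when a real constant is added to $q$; this only translates the $\lambda$-plane and will be left implicit. Throughout, $\wA$ is an arbitrary closed realisation with $\varrho(\wA)\ne\emptyset$.

We say that $\wA$ is of \emph{Neumann type} if the restriction to $\Omega$ of every function in $H^2(\R^n)$ lies both in $D(\wA)+D(A_\gamma)$ and in $D(\wA^*)+D(A_\gamma^*)$. This is so when $T$ is a bounded operator from $Z$ to $Z'$. On a half-space, or when the boundary is smooth and compact, it is also so for the Neumann condition and for the elliptic conditions $\gamma_1u=C\gamma_0u$ of \cite[Section 3.2]{BGW09}. Indeed, any Dirichlet value in $H^{3/2}(\partial\Omega)$ is then taken by an $H^2$-function satisfying the boundary condition, and likewise for the adjoint condition.

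Functions on $\Omega$, including $q$, are extended by zero, and $\cR(\lambda)$ is also regarded as an operator in $L_2(\R^n)$, by restriction followed by extension. The norms in $L_2$ and $H^{-2}(\R^n)$ are $\|\cdot\|$ and $\|F\|_{-2}=\|(1-\Delta)^{-1}F\|$. Let $\chi_R$ be the indicator function of $\{x\in\R^n\mid\delta(x)<R\}$. Let $\mathcal L$ be the space of functions $u$ that vanish outside $\Omega$ and satisfy $\chi_Ru\in L_2$ for all $R$.

For $r\ge0$ choose a smooth $\eta_r$ with values in $[0,1]$, equal to $0$ for $\delta\le r+1$ and to $1$ for $\delta\ge r+2$, with derivatives bounded uniformly in $r$. By interior elliptic estimates, for $u\in D(\Ama)$ and $\lambda$ in a bounded set,
\begin{equation}\label{comm}
\|[\Delta,\eta_r]u\|\le C\big(\|\chi_{r+3}u\|+\|\chi_{r+3}(A-\lambda)u\|\big),
\end{equation}
with $C$ independent of $r$. Moreover $\eta_ru$ is a limit in $H^2$ of functions in $C_0^\infty(\{\delta>r\})$, so it lies in $D(\Ami)$.

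Holomorphy of families of bounded operators or forms is meant in the norm sense. Let $U\subset\C$ be open and connected, and let $U_0\subset U\cap\varrho(\wA)$ be open and nonempty. A family defined on $\varrho(\wA)$ \emph{continues from $U_0$ to $U$} if it agrees on $U_0$ with a holomorphic family on $U$.

\subsection{Continuation of the resolvent}

We need the Carleman estimate of \cite[Lemma 3.15]{BK05}. There are constants $C_1,C_2,C_3$ and a function $w$ on the unit ball $B$, depending only on $n$, such that $C_1^{-1}|x|\le w(x)\le C_1|x|$ and
\begin{equation}\label{carleman}
\tau^3\int w^{-1-2\tau}|f|^2\,dx\le C_3\int w^{2-2\tau}|\Delta f|^2\,dx,\qquad \tau>C_2,\ f\in C_0^\infty(B\setminus\{0\}).
\end{equation}
By summation it holds for $\C^N$-valued $f$, with the same constants. It yields a three-ball inequality in the usual way; the uniformity in $N$ will be essential.

\begin{lemma}\label{three}
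Let $\Lambda\ge1$, $0<\theta<1$ and $\alpha>\frac{4}{3(1-\theta)}$. There are $K>1$ and $R_1$ with the following property. Let $N\in\mathbb N$, let $Q$ be a measurable $N\times N$ matrix function of operator norm at most $\Lambda$, and let $u\in\mathcal L^N$ be such that $F=(-\Delta+Q)u\in H^{-2}(\R^n)^N$. Then
\[
\|\chi_Ru\|\le e^{R^\alpha}\|F\|_{-2}^\theta\big(\|F\|_{-2}+\|\chi_{R^K}u\|\big)^{1-\theta},\qquad R\ge R_1.
\]
\end{lemma}

\begin{proof}
Choose $K$ with $(1-\theta)^{-1}<K<3\alpha/4$, and let $S=R^K$ with $R$ large. Put $u_0=(1-\Delta)^{-1}F$ and $v=u-u_0$. Then $-\Delta v=-Qv+(I-Q)u_0$, so $v$ is locally in $H^2$ and
\[
|\Delta v|\le\Lambda|v|+2\Lambda|u_0|.
\]

Let $x_0\in\mathcal E$, write $B_r=B(x_0,r)$, and put $w_S(x)=Sw((x-x_0)/S)$. Since $w\le C_1$, rescaling \eqref{carleman} gives
\[
\|w_S^{-t}g\|\le CS^2t^{-3/2}\|w_S^{-t}\Delta g\|\le(2\Lambda)^{-1}\|w_S^{-t}\Delta g\|,\qquad t\ge t_0:=C_4S^{4/3},
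\]
for $g\in H^2$ with compact support in $B_S\setminus\{x_0\}$. Take $g=\varphi v$, where the cut-off $\varphi$ equals $1$ on $B_{S/2}\setminus B_{r_0/2}$ and is supported in $B_{3S/4}\setminus B_{r_0/4}$. After absorbing the term with $\Lambda|v|$, we have
\[
\|w_S^{-t}\varphi v\|\le2\|w_S^{-t}\varphi u_0\|+\|w_S^{-t}[\Delta,\varphi]v\|.
\]
On $B_{r_0}$ we have $v=-u_0$. By Caccioppoli's inequality, the inner part of $[\Delta,\varphi]v$ therefore has norm at most $C\|u_0\|_{B_{r_0}}$, and the outer part has norm at most $C(\|u\|_{B_S}+\|u_0\|_{B_S})$. As $w_S$ is comparable to $|x-x_0|$, it follows that
\[
\|u\|_{B_{2R}}\le(C_5R)^t\|u_0\|_{B_S}+(C_5R/S)^t\big(\|u\|_{B_S}+\|u_0\|_{B_S}\big).
\]

Let $x_0$ run through a maximal $1$-separated subset of $\mathcal E$. The balls $B_{2R}$ cover $\{\delta<R\}$. The balls $B_S$ lie in $\{\delta<S\}$ and overlap at most $CS^n$ times. With $a=\|F\|_{-2}$ and $b=a+\|\chi_Su\|$, summation of squares gives
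\[
\|\chi_Ru\|\le CS^{n/2}(C_5R)^t(a+S^{-t}b),\qquad t\ge t_0.
\]
If $a=0$, let $t\to\infty$. Otherwise take $t=t_0+\log(b/a)/\log S$. Since $\log(C_5R)/\log S\le1-\theta$ for large $R$, the right-hand side is then at most $2CS^{n/2}(C_5R)^{t_0}a^\theta b^{1-\theta}$. The prefactor is $\exp(O(R^{4K/3}\log R))$.
\end{proof}

Let $\mathcal K$ be a Hilbert space, and let $F(\lambda):\mathcal K\to H^{-2}(\R^n)$ be holomorphic on a connected open set $U$. By a \emph{solution} on an open subset of $U$ we mean a family of linear maps $X(\lambda):\mathcal K\to\mathcal L$ such that each $\chi_RX(\lambda)$ is a holomorphic family of bounded operators, and
\[
(A-\lambda)X(\lambda)=F(\lambda)\quad\text{in the sense of distributions on }\R^n.
\]

\begin{lemma}\label{cont}
{\rm(i)} A solution on a nonempty open subset of $U$ extends uniquely to a solution on $U$.

{\rm(ii)} Let $\alpha>4/3$ and let $\Gamma\subset U$ be compact. There are compact sets $\Gamma'\subset U$ and $\Gamma''\subset U\setminus\R$ and a constant $C$, independent of $F$ and $X$, such that every solution on $U$ satisfies
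\[
\sup_\Gamma\|\chi_RX\|\le Ce^{R^\alpha}\Big(\sup_{\Gamma'}\|F\|+\sup_{\Gamma''}\|X\|\Big),\qquad R>0,
\]
where $\|X\|\le\infty$ is the norm from $\mathcal K$ to $L_2$.
\end{lemma}

\begin{proof}
Lemma \ref{three} with $F=0$ shows that $X(\lambda)$ is determined by $F(\lambda)$, so local solutions fit together. Suppose that $0<r<d$, that the disc $|\lambda-\mu|\le d$ lies in $U$, and that $X$ is a solution near the disc $|\lambda-\mu|\le r$. The Taylor coefficients at $\mu$ satisfy $(A-\mu)X_j-X_{j-1}=F_j$, with $X_{-1}=0$.

For a unit vector $h\in\mathcal K$, the function $u=(d^jX_jh)_{j=0}^k$ thus solves
\[
(-\Delta+Q)u=(d^jF_jh)_{j=0}^k,
\]
where $Q$ is $q-\mu$ minus $d$ times a shift matrix. The norm of $Q$ is bounded independently of $k$. Let $\theta,\alpha,K$ be as in Lemma \ref{three}, and put
\[
c=\sup_{|\lambda-\mu|\le d}\|F(\lambda)\|+\sup_{|\lambda-\mu|\le r}\|\chi_{R^K}X(\lambda)\|.
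\]
By Cauchy's estimates, $\|d^jF_j\|\le c$ and $\|d^j\chi_{R^K}X_j\|\le c(d/r)^k$ for $j\le k$. Applying Lemma \ref{three} and keeping the last component of $u$, we find
\begin{equation}\label{taylor}
\|\chi_RX_k\|\le2\sqrt{k+1}\;c\,e^{R^\alpha}(d^\theta r^{1-\theta})^{-k},\qquad R\ge R_1.
\end{equation}

Since $\theta$ may be taken close to $1$, the Taylor series defines a solution for $|\lambda-\mu|<d$. The set of points near which a solution exists is therefore both open and closed in $U$, which proves (i).

For (ii), it suffices to obtain the bound near a real point $E\in U$. Choose $\theta$ so small that $\alpha>\frac4{3(1-\theta)}$, and $d$ so that the disc $|\lambda-E|\le2d$ lies in $U$. Take $\mu=E+iy$ and $r=y/2$, where $y\in(0,d)$ is so small that $d^\theta r^{1-\theta}\ge4y$. Then \eqref{taylor} gives the bound for $|\lambda-\mu|\le2y$ and $R\geq R_1$. Smaller $R$ are covered by enlarging $C$.
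\end{proof}

Two applications of this lemma, one on each side of the resolvent, lead to the following theorem. It holds for every bounded complex $q$.

\begin{theorem}\label{equiv}
Consider continuation from $U_0$ to $U$. The following are equivalent:

{\rm(a)} $\fM(\lambda)$ continues;

{\rm(b)} $\chi_R\cR(\lambda)\chi_R$ continues for every $R>0$;

{\rm(c)} $\chi_3\cR(\lambda)\chi_3$ continues.

\noindent If $\wA$ is of Neumann type, they are also equivalent to:

{\rm(d)} $M_{\wA}(\lambda)$ continues.

\noindent If they hold and $U\setminus\R\subset U_0$, then for each $\alpha>4/3$ and each compact $\Gamma\subset U$ the continuation satisfies
\begin{equation}\label{order}
\log\|\chi_R\cR(\lambda)\chi_R\|\le CR^\alpha,\qquad\lambda\in\Gamma,\ R\ge1.
\end{equation}
\end{theorem}

\begin{proof}
Consider $\mathcal N(\lambda)=(A-\lambda)\cR(\lambda)(A-\lambda):H^2(\R^n)\to H^{-2}(\R^n)$. By \eqref{full},
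\[
\langle\mathcal N(\lambda)\psi,\varphi\rangle=\fM(\lambda)[\psi|_\Omega,\varphi|_\Omega]+(\psi,(A'-\bar\lambda)\varphi)_{L_2(\Omega)}.
\]
So $\mathcal N$ continues if (a) holds. By Lemma \ref{neumann} with $\mathcal D=H^2(\R^n)$, it also continues if (d) holds and $\wA$ is of Neumann type.

Suppose that $\mathcal N$ continues. Lemma \ref{cont}(i), with $F=\mathcal N$ and $X(\lambda)=\cR(\lambda)(A-\lambda)$, shows that $\chi_R\cR(\lambda)(A-\lambda):H^2\to L_2$ continues. Taking adjoints, we get a continuation, holomorphic in $\bar\lambda$, of
\[
(A'-\bar\lambda)\cR(\lambda)^*\chi_R:L_2\to H^{-2}.
\]
Now apply Lemma \ref{cont}(i) to $A'$, with this right-hand side and the solution $\cR(\lambda)^*\chi_R$. This gives (b). Using part (ii) in both steps gives \eqref{order}.

Clearly (b) implies (c). Assume (c). In $\fM(\lambda)[u,v]$ we may replace $u$ and $v$ by $(1-\eta_0)u$ and $(1-\eta_0)v$, since the differences lie in the minimal domains. By \eqref{comm} this replacement is bounded in the graph norms. Then \eqref{full} involves $\cR(\lambda)$ only through $\chi_3\cR(\lambda)\chi_3$, so (a) holds. Finally, (a) implies (d) by \eqref{corner}.
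\end{proof}

\begin{remark}
Only the values of $\fM$ on restrictions of functions in $H^2(\R^n)$ were needed to obtain (b). For $\wA=A_\gamma$ and a smooth compact boundary, condition (a) is therefore equivalent to continuation of the Dirichlet-to-Neumann map as a family from $H^{3/2}(\partial\Omega)$ to $H^{-3/2}(\partial\Omega)$.
\end{remark}

\subsection{Spectrum generated near the boundary}

Let $\sigma_\infty$ be the set of $\lambda\in\C$ for which there are no $r\ge0$ and $N\ge1$ with
\begin{equation}\label{lower}
\|u\|\le N\|(A-\lambda)u\|\quad\text{for all }u\in C_0^\infty(\{\delta>r\}).
\end{equation}
It does not depend on the boundary condition, and it is empty if $\delta$ is bounded. For $u$ as in \eqref{lower},
\begin{equation}\label{imag}
\Big(|\im\lambda|-\operatorname*{ess\,sup}_{\delta>r}|\im q|\Big)\|u\|\le\|(A-\lambda)u\|,
\end{equation}
so $\sigma_\infty\subset\R$ when $\kappa(q)<\infty$.

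\begin{lemma}\label{local}
If $\lambda\in\varrho(\wA)$ satisfies \eqref{lower}, then
\[
\|\cR(\lambda)\|\le CN^2\big(1+\|\chi_{r+3}\cR(\lambda)\chi_{r+3}\|\big).
\]
Here $C$ is independent of $r$ and $N$, and uniform for bounded $\lambda$.
\end{lemma}

\begin{proof}
Write $\chi=\chi_{r+3}$ and $\cR=\cR(\lambda)$. Applying \eqref{lower} to $\eta_r\cR f$ and using \eqref{comm}, we get
\[
\|\cR f\|\le CN(\|f\|+\|\chi\cR f\|).
\]
By complex conjugation, \eqref{lower} also holds for $A'-\bar\lambda$, so the same estimate holds for $\cR^*$. Hence $\|\chi\cR\|=\|\cR^*\chi\|\le CN(1+\|\chi\cR\chi\|)$, and the claim follows.
\end{proof}

\begin{theorem}\label{near}
If $\fM$ continues from $U_0$ to $U$, and $U\cap\sigma_\infty=\emptyset$, then $U\subset\varrho(\wA)$.
\end{theorem}

\begin{proof}
We may take $U_0$ to be a component of $U\cap\varrho(\wA)$. If $U_0\ne U$, it has a boundary point $\lambda_0\in U\cap\sigma(\wA)$. The estimate \eqref{lower} holds with fixed $r$ and $N$ for $\lambda$ near $\lambda_0$. By Theorem \ref{equiv} and Lemma \ref{local}, $\|\cR(\lambda)\|$ stays bounded as $\lambda\to\lambda_0$ in $U_0$. This contradicts $\|\cR(\lambda)\|\ge|\lambda-\lambda_0|^{-1}$.
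\end{proof}

\subsection{The real axis}

Call an open disc $D$ \emph{regular} if each component of $D\setminus\R$ meets $\varrho(\wA)$, and $\fM$ continues from $D\cap\varrho(\wA)$ to $D$. The first condition is automatic when $\sigma(\wA)$ has no interior points; it ensures that the values on both sides of the real axis are used. The \emph{singular set} $\sing\fM$ is the complement of the union of the regular discs. It is a closed subset of $\sigma(\wA)$. The set $\sing M_{\wA}$ is defined in the same way, and by Theorem \ref{equiv},
\[
\sing M_{\wA}=\sing\fM\quad\text{if $\wA$ is of Neumann type.}
\]

\begin{theorem}\label{main}
Let $\wA$ be a closed realisation with $\varrho(\wA)\ne\emptyset$, and assume $\kappa=\kappa(q)<\infty$. Then every $E\in\sigma(\wA)\setminus\sing\fM$ is real, and
\[
\operatorname{dist}(E,\R\cap\sing\fM)\le\frac{8\kappa}{3\pi}.
\]
In particular, $\sigma(\wA)=\sing\fM$ when $\kappa=0$.
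\end{theorem}

\begin{proof}
By Theorem \ref{near}, $D\setminus\R\subset\varrho(\wA)$ for every regular disc $D$. This gives the first assertion. Now let $E$ be real, and suppose that $[E-d,E+d]$ is covered by regular discs, where $d>8\kappa/(3\pi)$. We must show that $E\in\varrho(\wA)$.

The continuations to these discs agree off the real axis. So $\fM$ continues from $U\setminus\R$ to a connected neighbourhood $U$ of the interval. Put
\[
\cQ(a,h)=\{\lambda\mid|\re\lambda-E|\le a,\ |\im\lambda|\le h\},
\]
and fix $h\in(0,1]$ with $\cQ(d,h)\subset U$. We keep the notation $\chi_R\cR(\lambda)\chi_R$ for the continuation, and say that it has \emph{order $\alpha$ on $a$} if \eqref{order} holds with $\Gamma=\cQ(a,h)$. Choose $\kappa'>\kappa$, $\alpha_0>4/3$ and $\eps>0$ so that
\begin{equation}\label{a}
a_*:=d-\frac2\pi\kappa'(1+\eps)^2\alpha_0>0.
\end{equation}
By Theorem \ref{equiv} we have order $\alpha_0$ on $d$. Also, $|\im q|\le\kappa'/\log r$ on $\{\delta>r\}$ for large $r$. Below, $y=|\im\lambda|$ and $R$ is large.

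We use the following form of the two-constants theorem. Let $\Phi$ be subharmonic near $\cQ(a,h')$, with $\Phi\le m$ on the horizontal sides and $\Phi\le m+B$ on the vertical sides, $B\geq0$. Then
\begin{equation}\label{twoconst}
\Phi\le m+CBe^{-\pi l/(2h')}\quad\text{on }\cQ(a-l,h'),\qquad h'\le l<a.
\end{equation}
Indeed, in a half-strip of width $2h'$, the harmonic measure of the end at distance $l$ from it is at most $\frac2\pi\arctan\big(1/\sinh(\pi l/(2h'))\big)$.

\smallskip
\emph{Step 1: lowering the order.} Assume order $\alpha$ on $a$. Put
\[
r=R^{1/(1+\eps)},\qquad h_R=\frac{(1+\eps)\kappa'}{\log r}=\frac{(1+\eps)^2\kappa'}{\log R}.
\]
For $\lambda\in\cQ(a,h)$ with $y\ge h_R$, \eqref{imag} gives \eqref{lower} with $N=C\log R$. By Lemma \ref{local},
\[
\log\|\cR(\lambda)\|\le Cr^\alpha=CR^{\alpha/(1+\eps)}.
\]
Apply \eqref{twoconst} to $\Phi=\log\|\chi_R\cR(\lambda)\chi_R\|$ on $\cQ(a,h_R)$, with $B=CR^\alpha$ and $l=\frac2\pi\kappa'\eps(1+\eps)\alpha$, assuming $l<a$. Since $e^{-\pi l/(2h_R)}=R^{-\eps\alpha/(1+\eps)}$, we obtain order $\alpha/(1+\eps)$ on $a-l$.

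Iterate this, starting from $\alpha_0$ and $d$. The successive values of $l$ have the sum $\frac2\pi\kappa'(1+\eps)^2\alpha_0$. By \eqref{a}, we therefore have order $\alpha$ on $a_*$ \emph{for every $\alpha>0$}. Fix $\alpha<\min\{1,\pi a_*/(16\kappa')\}$.

\smallskip
\emph{Step 2: a uniform bound on distant layers.} Let $\Pi_R=\chi_{4R}-\chi_R$, and now put $r=\sqrt R$ and $h_R=4\kappa'/\log R$. Let $\lambda\in\cQ(a_*,h)$ with $y\ge h_R$. Then $|\im q|\le y/2$ on $\{\delta>r\}$, and Lemma \ref{local} gives
\begin{equation}\label{rough}
\log\|\cR(\lambda)\|\le CR^{\alpha/2}.
\end{equation}

Let $f=\Pi_Rf$ and $u=\cR(\lambda)f$. For $0<s\le1$ put
\[
\psi=s\min\{\delta-R,0\},\qquad v=e^\psi\eta_ru,\qquad g=e^\psi(A-\lambda)\eta_ru=f-e^\psi[\Delta,\eta_r]u.
\]
Integration by parts yields
\[
(g,v)=\|\nabla v\|^2-\|v\nabla\psi\|^2+((q-\lambda)v,v)+2i\im\int\bar v\,\nabla\psi\cdot\nabla v\,dx.
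\]
The real part gives $\|\nabla v\|\le C\|v\|+\|g\|$. The imaginary part gives $\frac y2\|v\|\le\|g\|+2s\|\nabla v\|$. With $s=cy$ for a small fixed $c$, it follows that $\|v\|\le C\|g\|/y$. Since $\psi\le-sR/2$ on the support of $\nabla\eta_r$, \eqref{comm} shows that
\[
\|\Pi_Ru\|\le\|v\|\le Cy^{-1}\big(\|f\|+e^{-sR/2}\|u\|\big).
\]
Here $sR\ge ch_RR=4c\kappa'R/\log R$, so by \eqref{rough},
\begin{equation}\label{layer}
\|\Pi_R\cR(\lambda)\Pi_R\|\le C/y,
\end{equation}
with $C$ independent of $R$.

Apply \eqref{twoconst} to $\log\|\Pi_R\cR(\lambda)\Pi_R\|$ on $\cQ(a_*,h_R)$, with $m=\log(C/h_R)$, $B=CR^\alpha$ and $l=a_*/2$. The term $Be^{-\pi l/(2h_R)}=CR^{\alpha-\pi a_*/(16\kappa')}$ is bounded. Hence \eqref{layer} holds on all of $\cQ(a_*/2,h)$, with a larger $C$. Let $b=\min\{a_*/2,h\}$. On the circle $|\lambda-E|=b$ we have $|(\lambda-E)^2-b^2|=2by$. The maximum principle for $((\lambda-E)^2-b^2)\Pi_R\cR(\lambda)\Pi_R$ now shows that the continuation of $\Pi_R\cR(\lambda)\Pi_R$ at $\lambda=E$ is bounded uniformly in $R$.

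\smallskip
\emph{Step 3: $E\notin\sigma_\infty$.} For $u\in C_0^\infty(\{R<\delta<4R\})$ we have $u=\Pi_R\cR(\lambda)\Pi_R(A-\lambda)u$ for nonreal $\lambda\in U$. By continuity this holds at $\lambda=E$. So $\|u\|\le C\|(A-E)u\|$, uniformly for large $R$.

Choose smooth $\varphi_j$, equal to $1$ on $\{2^j\le\delta\le2^{j+1}\}$ and supported in $\{\frac34 2^j<\delta<3\cdot2^j\}$, with values in $[0,1]$ and with first and second derivatives $O(2^{-j})$. The supports have bounded overlap. For $u\in C_0^\infty(\{\delta>r\})$ and $r$ large,
\[
\|u\|^2\le\sum_j\|\varphi_ju\|^2\le C\|(A-E)u\|^2+Cr^{-2}\|u\|_{H^1}^2.
\]
Since $\|u\|_{H^1}\le C(\|u\|+\|(A-E)u\|)$, the last term can be absorbed. Thus $E\notin\sigma_\infty$. Theorem \ref{near}, applied to a small disc centred at $E$, gives $E\in\varrho(\wA)$.
\end{proof}

\section{Examples}

We now show that Theorem \ref{main} is sharp. Let $\Omega=\R^n_+$, so that $\delta(x)=x_n$. Put
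\[
\nu=1,\ \ \alpha=1\quad\text{if }n=2;\qquad\qquad\nu=2,\ \ \alpha=4/3\quad\text{if }n\ge3.
\]
Write $x=(y,z)$, where $z\in\R^\nu$ consists of the last $\nu$ coordinates. The potential will consist of tubes parallel to the boundary, at distances $R\to\infty$ from it. Across a tube, a state is confined up to an error of about $\exp(-R^\alpha)$. Along the tube we place an operator whose resolvent is holomorphic in the left half-plane, and is large but not large enough to make up for this error.

\subsection{The operator across the tube}

Let $\phi_*(z)=1/\cosh|z|$ and $q_*=\Delta\phi_*/\phi_*$ on $\R^\nu$. Then $q_*$ is real and bounded, and tends to $1$ at infinity. Since $\phi_*>0$, zero is the lowest eigenvalue of $-\Delta+q_*$; it is simple and isolated. If $P_*$ is the orthogonal projection onto $\C\phi_*$, we thus have
\begin{equation}\label{gap}
-\Delta+q_*+P_*\ge g\quad\text{for some }g\in(0,1].
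\end{equation}

The next lemma adapts Meshkov's construction \cite{M92}; versions with a spectral parameter and a decaying potential are due to Davey \cite{Da14}. What we need in addition is that the solution starts from the ground state, so that \eqref{gap} can be used.

\begin{lemma}\label{meshkov}
For $R=m^3$, with $m$ a large integer, there are $q_R\in L_\infty(\R^\nu)$ and $\phi_R\in C_0^\infty(\{|z|<3R\})$ such that $\phi_R\to\phi_*$ in $L_2$ as $R\to\infty$, and
\[
\|q_R-q_*\|_\infty\le C/\log^2R,\qquad\|(-\Delta+q_R)\phi_R\|\le\exp(-R^\alpha/\log^3R).
\]
\end{lemma}

\begin{proof}
Fix a smooth $\eta:\R\to[0,1]$, equal to $0$ on $(-\infty,\frac13]$ and to $1$ on $[\frac23,\infty)$. For $\nu=1$, take $q_R=q_*$ and $\phi_R=\eta(2R+1-|z|)\phi_*$.

Let $\nu=2$, with polar coordinates $(r,\vartheta)$. Put $\eps=1/\log^2R$ and
\[
\ell_k=\lfloor\eps R\sqrt k\rfloor,\qquad e_k=\exp(i(-1)^k\ell_k\vartheta),\qquad0\le k\le m^2.
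\]
Divide $[R,2R]$ into the intervals $I_k=[R+km,R+(k+1)m]$, $0\le k<m^2$. On $I_k$ put
\[
b=\eta\Big(\frac{r-R}m-k\Big),\qquad a=1-b,\qquad\ell(r)^2=a\ell_k^2+b\ell_{k+1}^2,\qquad N=\ell_k+\ell_{k+1}.
\]
Put $\ell(r)=0$ for $r\le R$ and $\ell(r)=\ell_{m^2}$ for $r\ge2R$. Define
\[
p=\big(\tanh^2r+\ell(r)^2/r^2\big)^{1/2},\qquad\Psi=\exp\Big(-\int_0^rp\Big),\qquad q_0=\tanh^2r-p'-p/r.
\]
For $r\le R$ we have $\Psi=\phi_*$ and $q_0=q_*$. On $I_k$,
\begin{equation}\label{sizes}
\begin{gathered}
0<\ell_{k+1}^2-\ell_k^2\le C\eps^2R^2,\qquad N\ge\tfrac12\eps R\sqrt{k+1},\\
\tfrac12\le p\le C(1+\eps\sqrt{k+1})\le C\eps m,\qquad|p'|+|p''|\le C/m.
\end{gathered}
\end{equation}
The bounds $p\le C\eps m$ and $|p'|\le C/m$ also hold on $[2R,3R]$. Hence $|q_0-q_*|\le C/m$ for $r\le3R$. With $\mathcal Df=-f''+(2p-1/r)f'$, a direct calculation gives, for radial $f$ and $j\in\mathbb Z$,
\begin{equation}\label{mode}
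(-\Delta+q_0)(f\Psi e^{ij\vartheta})=\Psi e^{ij\vartheta}\Big(\mathcal Df+\frac{j^2-\ell(r)^2}{r^2}f\Big).
\end{equation}

Put $\phi=\Psi$ for $r\le R$ and $\phi=\Psi e_{m^2}$ for $r\ge2R$. In these regions $(-\Delta+q_0)\phi=0$. For $r\in I_k$ put
\[
\phi=\Psi e_k\big(a+b\zeta+c(1+\zeta)^2\big),\qquad\zeta=e_{k+1}/e_k,
\]
where
\[
\rho=\mathcal Db+ab\,\frac{\ell_{k+1}^2-\ell_k^2}{r^2},\qquad c=\frac{r^2\rho}{N^2}=c_1+c_2,\qquad c_1=ab\,\frac{\ell_{k+1}-\ell_k}N,\qquad c_2=\frac{r^2\mathcal Db}{N^2}.
\]
Near the ends of $I_k$ we have $c=0$ and $b\in\{0,1\}$, so $\phi$ is smooth. By \eqref{sizes},
\[
\rho=O(\eps),\qquad0\le c_1\le\tfrac14,\qquad c_2=O(\eps^{-2}m^{-1})=o(1),\qquad|c'|+|c''|=O(1/m).
\]
In particular $\mathcal Dc=O(\eps)$. By \eqref{mode}, $(-\Delta+q_0)\phi=\Psi e_k\Pi(\zeta)$, where
\[
\Pi(\zeta)=\rho(\zeta-1)+\sum_{j=0}^2\binom2j\zeta^j\Big(\mathcal Dc+\frac{(\ell_k-jN)^2-\ell(r)^2}{r^2}\,c\Big).
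\]
The coefficients of this quadratic polynomial are $O(\eps)$, because $N^2c/r^2=\rho$. Moreover $\Pi(-1)=-2\rho+2N^2c/r^2=0$. Hence $|\Pi(\zeta)|\le C\eps|1+\zeta|$ for $|\zeta|=1$.

On the other hand, for $|\zeta|=1$ we have $(1+\zeta)^2=\zeta|1+\zeta|^2$, and
\[
|a+B\zeta|\ge\tfrac12(a+B)|1+\zeta|\qquad\text{for }a,B\ge0.
\]
Taking $B=b+c_1|1+\zeta|^2\ge b$, we obtain
\[
|\phi|\ge\Psi\big(\tfrac12-2|c_2|\big)|1+\zeta|\ge\tfrac14\Psi|1+\zeta|.
\]
Thus $|(-\Delta+q_0)\phi|\le C\eps|\phi|$ everywhere. So there is a $q_R$ with $|q_R-q_*|\le C\eps$ such that $(-\Delta+q_R)\phi=0$ for $r\le3R$; we put $q_R=q_*$ for $r>3R$.

Let $\phi_R=\eta(2R+1-r)\phi$. Since $|\phi|\le C\Psi\le C\phi_*$, and $\phi=\phi_*$ for $r\le R$, we have $\phi_R\to\phi_*$ in $L_2$. The function $(-\Delta+q_R)\phi_R$ is supported in $2R\le r\le2R+1$ and is bounded by $Cm\Psi(2R)$. Finally, $p\ge\eps m/4$ on $[3R/2,2R]$, so $\Psi(2R)\le\exp(-\eps R^{4/3}/8)$.
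\end{proof}

\subsection{The operator along the tube}

Let $\kappa>0$ be so small that $d:=2\alpha\kappa/\pi<g$. For large $R$ put
\[
t=\log R,\qquad L=R^\alpha/t^4,\qquad\epsilon=\frac{2\kappa}{\pi t},\qquad
f(y)=\log\frac{y_1+it}{y_1+iL},\qquad F_R=\epsilon(5+f),
\]
with the principal branch of the logarithm. Then $\epsilon\log(L/t)$ is less than $d$ and tends to $d$. Also $\re f\ge-\log(L/t)$, and $f=-\log(L/t)+O(1)$ for $|y_1|\le t$. Finally $|\im f|<\pi/2$, and $\im f\to-\pi/2$ at $y_1=\sqrt{tL}$. Hence, as $R\to\infty$,
\begin{equation}\label{F}
\re F_R\ge-d,\qquad\sup_{|y_1|\le t}|F_R+d|\to0,\qquad t\,\sup|\im F_R|\to\kappa.
\end{equation}
Let $h_R=-\Delta_y+F_R$, with domain $H^2(\R^{n-\nu})$.

\begin{lemma}\label{along}
For large $R$ and $\re\lambda\le\epsilon$, we have $\lambda\in\varrho(h_R)$ and $\|(h_R-\lambda)^{-1}\|\le e^{8L}/\epsilon$.
\end{lemma}

\begin{proof}
Frullani's formula gives
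\[
f(y)=-\int_0^\infty e^{iky_1}\mu(k)\,dk,\qquad\mu(k)=\frac{e^{-tk}-e^{-Lk}}k,
\]
where $0\le\mu\le L$ and $\int\mu=\log(L/t)$. After Fourier transformation, multiplication by $f$ is thus a superposition of shifts of $\xi_1$ by $k>0$. The operator $r_\lambda=(-\Delta_y+5\epsilon-\lambda)^{-1}$ is a Fourier multiplier, bounded in modulus by $(|\xi|^2+4\epsilon)^{-1}$.

Let $\Theta$ be the Fourier multiplier $\exp(-L\max\{-4,\min\{\xi_1,4\}\})$. Conjugation by $\Theta$ multiplies the shift by $k$ by a factor in $(0,1]$. This factor is at most $e^{-L\min\{k,2\}}$ if the shift starts from $|\xi_1|\le2$. Treating $|\xi_1|\le2$ and $|\xi_1|>2$ separately, we get
\[
\|\Theta\,\epsilon fr_\lambda\,\Theta^{-1}\|\le\frac{1+e^{-2L}\log(L/t)}4+\frac{\epsilon\log(L/t)}4\le\frac34.
\]
Since $\|\Theta\|\,\|\Theta^{-1}\|=e^{8L}$, the operator $I+\epsilon fr_\lambda$ has an inverse of norm at most $4e^{8L}$. The claim follows from $h_R-\lambda=(I+\epsilon fr_\lambda)r_\lambda^{-1}$.
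\end{proof}

\subsection{The counterexample}

\begin{theorem}\label{example}
Let $\kappa>0$. Put $d=2\kappa/\pi$ if $n=2$, and $d=8\kappa/(3\pi)$ if $n\ge3$. There is a $q\in L_\infty(\R^n_+)$ with $\kappa(q)=\kappa$ such that, for both the Dirichlet and the Neumann realisation $\wA$,
\[
[-d,\infty)\subset\sigma_{\operatorname{ess}}(\wA),\qquad\sing\fM\subset\{\re\lambda\ge0\}.
\]
In particular, the $M$-function $M_{\wA}$ of the Neumann realisation is holomorphic across $[-d,0)$.
\end{theorem}

\begin{proof}
Replacing $q(x)$ by $s^2q(sx)$ multiplies the spectrum, the singular set and $\kappa(q)$ by $s^2$. We may therefore assume $d<g$.

For $j\ge j_0$, with $j_0$ large, let $R_j=8^j$, and let $z_j$ be the point of the $x_n$-axis at height $4R_j$. The tubes $\mathcal T_j=\{(y,z)\mid|z-z_j|<3R_j\}$ are disjoint, and $R_j<\delta<7R_j$ on $\mathcal T_j$. Define
\[
q(y,z)=q_{R_j}(z-z_j)+F_{R_j}(y)\quad\text{on }\mathcal T_j,\qquad q=1\quad\text{elsewhere}.
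\]
By Lemma \ref{meshkov} and \eqref{F}, $q$ is bounded and $\kappa(q)=\kappa$.

Let $\phi_j$ be the multiple of $\phi_{R_j}(\cdot-z_j)$ with $\int\phi_j^2\,dz=1$; the normalising factors can be chosen to tend to $1/\|\phi_*\|$. Put
\[
e_j=(-\Delta_z+q_{R_j}(\cdot-z_j))\phi_j,\qquad\mu_j=\int e_j\phi_j\,dz,\qquad h_j=h_{R_j}.
\]
The $\phi_j$ are bounded in $H^2$, and $\|e_j\|+|\mu_j|\le C\exp(-R_j^\alpha/\log^3R_j)$. For functions $v(y)$ and $u(y,z)$ define
\[
I_jv=v\otimes\phi_j,\qquad E_jv=v\otimes e_j,\qquad I_j^\flat u=\int u\phi_j\,dz,\qquad E_j^\flat u=\int ue_j\,dz.
\]
On $H^2$-functions we then have
\begin{equation}\label{inter}
AI_j=I_jh_j+E_j,\qquad I_j^\flat A=h_jI_j^\flat+E_j^\flat.
\end{equation}

Let $k\in\R$ and $v_j(y)=e^{iky_1}\varphi(y/\log R_j)$, where $\varphi\ne0$ is smooth and supported in the unit ball. By \eqref{F} and \eqref{inter}, the normalised functions $I_jv_j\in D(\Ami)$ form a singular sequence for the value $k^2-d$. This proves the first inclusion.

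Let $P=\sum_jI_jI_j^\flat$, a bounded projection. We claim that, for large $j_0$,
\begin{equation}\label{accretive}
\re((\wA+P)u,u)\ge\tfrac12(g-d)\|u\|^2,\qquad u\in D(\wA).
\end{equation}
Take a partition of unity $\omega_0^2+\sum_j\omega_j^2=1$ in the variable $z$, with $\omega_j=1$ for $|z-z_j|\le R_j/2$, $\omega_j=0$ for $|z-z_j|\ge R_j$, and gradients $O(1/R_{j_0})$. Below, $o(1)$ refers to $j_0\to\infty$. We have
\[
\|\nabla u\|^2\ge\sum_{j\ge j_0}\|\nabla_z(\omega_ju)\|^2-o(1)\|u\|^2.
\]
On the support of $\omega_0$ we have $\re q\ge1-d-o(1)$. On that of $\omega_j$ we have $\re q\ge q_*(z-z_j)-d-o(1)$. Moreover $\|I_jI_j^\flat-\omega_jP_{*,j}\omega_j\|=o(1)$, where $P_{*,j}$ is the translate of $P_*$ to $z_j$, and both operators act within $\mathcal T_j$. Applying \eqref{gap} to each $\omega_ju$ gives \eqref{accretive}.

For $\re\lambda<0$, Lemma \ref{along} allows us to define
\[
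\Sigma(\lambda)=\sum_j\big(I_j+(E_j-\mu_jI_j)(h_j+\mu_j-\lambda)^{-1}\big)E_j^\flat.
\]
The norm of the $j$-th term is at most
\[
C\exp\Big(-\frac{R_j^\alpha}{\log^3R_j}\Big)+C\log R_j\,\exp\Big(\frac{8R_j^\alpha}{\log^4R_j}-\frac{2R_j^\alpha}{\log^3R_j}\Big),
\]
uniformly in $\lambda$. Thus $\Sigma$ is holomorphic, and $\|\Sigma(\lambda)\|\le\frac14(g-d)$ for large $j_0$. Since $\wA$ is m-sectorial, \eqref{accretive} shows that
\[
Y(\lambda)=(\wA+P-\Sigma(\lambda)-\lambda)^{-1}
\]
exists and is holomorphic for $\re\lambda<0$.

Now let $\lambda\in\varrho(\wA)$ with $\re\lambda<0$, let $f=\chi_3f$, and let $u=\cR(\lambda)f\in H^2(\Omega)$. Put $v_j=I_j^\flat u$ and $w=u-Pu$. Then $w\in D(\wA)$, because $Pu\in H^2_0(\Omega)$. Since $I_j^\flat f=0$, the second identity in \eqref{inter} gives
\[
(h_j+\mu_j-\lambda)v_j=-E_j^\flat w.
\]
The first identity then gives
\[
(A-\lambda)w=f-\sum_j\big(I_j(h_j-\lambda)v_j+E_jv_j\big)=f+\Sigma(\lambda)w.
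\]
As $Pw=0$, this means that $w=Y(\lambda)f$. Since $\chi_3u=\chi_3w$, we conclude that
\[
\chi_3\cR(\lambda)\chi_3=\chi_3Y(\lambda)\chi_3.
\]

By Theorem \ref{equiv}, $\fM$ and $M_{\wA}$ continue to the open left half-plane from its intersection with $\varrho(\wA)$. Both open quadrants of this half-plane meet $\varrho(\wA)$, so they are contained in it by Theorem \ref{near}. Every disc in the open left half-plane is therefore regular.
\end{proof}

\begin{remark}
The spectral point $-d$ has distance at least $d$ from $\sing\fM$. Hence, for every $n\ge2$, the equality $\sigma(\wA)=\sing\fM$ can fail for any positive value of $\kappa$. For $n\ge3$ the estimate in Theorem \ref{main} is attained. For $n=2$ the cross-section of a tube is one-dimensional and Meshkov's construction is not available in it; we do not know whether the best constant is then $2/\pi$, $8/(3\pi)$ or a number in between.
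\end{remark}

\end{document}
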